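\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newcommand{\ex}{\mathrm{ex}}

\title{Sharp thresholds in the strong stability of $C_{2k+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_{n-r+1,2}\circ K_r$ be the bipartite Tur\'an graph $T_{n-r+1,2}$ with a clique $K_r$ attached at a vertex of its smaller part. For $3\le r\le 2k$, Zou, Li and Peng showed that an $n$-vertex $C_{2k+1}$-free graph whose size or spectral radius is at least that of $T_{n-r+1,2}\circ K_r$ is either extremal or a bipartite graph with at most $r-2$ suspended vertices. They assumed $n\ge 100k$ for the size and $n\ge 712k$ for the spectral radius.

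We find the exact range of the spectral theorem. For all $k\ge2$ and $n\ge 4k-1$, it holds if and only if $\lambda(T_{n-r+1,2}\circ K_r)>\lambda(K_k\vee\overline{K}_{n-k})$. In particular, it holds for $n\ge 8.61k$. The same theorem gives the maximum spectral radius of a $C_{2k+1}$-free graph for every $n\ge 4k-1$, which is an exact form of the odd-cycle part of a recent theorem of Ning and Zhai. For $k$ larger than an absolute constant, we also prove the edge theorem for $n\ge 4k+r-1$, and this bound is best possible for every $r$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $e(G)$, $\chi(G)$ and $\lambda(G)$ for the size, the chromatic number and the adjacency spectral radius of $G$, and $T_{n,2}$ for the balanced complete bipartite graph of order $n$. F\"uredi and Gunderson \cite{FG} determined the Tur\'an number of $C_{2k+1}$ for all $n$, and showed that $T_{n,2}$ is the only extremal graph when $n\ge 4k$. Stability theorems describe the $C_{2k+1}$-free graphs that come close to this bound. This paper asks how large $n$ must be, in terms of $k$, for these descriptions to hold.

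\subsection{Strong edge stability}

A graph is \emph{suspended} on another if the two have exactly one common vertex.

\begin{defn*}[See \cite{YP,ZLP}]
An $n$-vertex graph belongs to $\mathcal G_{n,r}$ if it consists of a bipartite graph of order at least $n-r+2$ and some graphs suspended on it, which are disjoint outside it. In particular, $\mathcal G_{n,1}=\emptyset$.
\end{defn*}

Ren, Wang, Wang and Yang \cite{RWWY} proved that for $3\le r\le 2k$ and $n\ge 318(r-2)^2k$, a $C_{2k+1}$-free graph with at least $\lfloor (n-r+1)^2/4\rfloor+\binom r2$ edges becomes bipartite after the removal of at most $r-2$ vertices. Yan and Peng \cite{YP} found the suspension structure for $r\le 2k-4$ and $n\ge 20(r+2)^2k$. The best range known to us is the following.

\begin{theorem}[Zou, Li and Peng \cite{ZLP}]\label{old-edge}
Let $3\le r\le 2k$ and $n\ge 100k$. Every $n$-vertex $C_{2k+1}$-free graph with at least $\lfloor (n-r+1)^2/4\rfloor+\binom r2$ edges lies in $\mathcal G_{n,r}$ or is $T_{n-r+1,2}$ with a suspended $K_r$.
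\end{theorem}

Our first result gives the exact threshold for large $k$.

\begin{theorem}\label{thm-edge}
Let $k\ge 10^{10}$, $3\le r\le 2k$ and $n\ge 4k+r-1$. If $G$ is an $n$-vertex $C_{2k+1}$-free graph with
\[ e(G)\ge \left\lfloor \frac{(n-r+1)^2}{4}\right\rfloor+\binom r2, \]
then $G\in\mathcal G_{n,r}$ or $G$ is $T_{n-r+1,2}$ with a suspended $K_r$.
\end{theorem}

\subsection{Graphs with high chromatic number}

Each block of a graph in $\mathcal G_{n,r}$ is bipartite or has at most $r-1$ vertices. So for $r\ge3$ such a graph is $(r-1)$-colorable, and we get the following corollary.

\begin{corollary}\label{cor-edge}
Let $k\ge 10^{10}$, $3\le r\le 2k$ and $n\ge 4k+r-1$. An $n$-vertex $C_{2k+1}$-free graph $G$ with $\chi(G)\ge r$ has at most $\lfloor (n-r+1)^2/4\rfloor+\binom r2$ edges, with equality only for $T_{n-r+1,2}$ with a suspended $K_r$.
\end{corollary}

Both Theorem \ref{thm-edge} and Corollary \ref{cor-edge} fail for $n=4k+r-2$. Indeed, two copies of $K_{2k}$ and one $K_r$ glued at a vertex form a $C_{2k+1}$-free graph of this order, with chromatic number $2k$ and with $\lfloor(4k-1)^2/4\rfloor+\binom r2$ edges.

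\subsection{Strong spectral stability}

Nikiforov \cite{Nik} asked for the largest $C$ such that, for large $n$, the condition $\lambda(G)>\lambda(T_{n,2})$ forces cycles of all lengths up to $(C-o(1))n$. Lower bounds $1/7$, $1/4$ and $1/3$ were given in \cite{ZL}, \cite{LN} and \cite{Zh}. Recently Ning and Zhai \cite{NZ} proved with the regularity lemma that $C=(3-\sqrt5)/2$. The obstruction is the split graph $S_{n,k}=K_k\vee\overline K_{n-k}$. It has no cycle longer than $2k$, and $\lambda(S_{n,k})$ is the positive root of
\[ z^2-(k-1)z=k(n-k). \]

Let $T_{n-r+1,2}\circ K_r$ denote $T_{n-r+1,2}$ with $K_r$ suspended at a vertex of its smaller part. For $r=1$ this is $T_{n,2}$. Guo, Lin and Zhao \cite{GLZ} and Zhang and Zhao \cite{ZZ} showed that $T_{n-2,2}\circ K_3$ has the largest spectral radius among non-bipartite $C_{2k+1}$-free graphs of large order. This was extended as follows.

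\begin{theorem}[Zou, Li and Peng \cite{ZLP}]\label{old-spec}
Let $3\le r\le 2k$ and $n\ge 712k$. Every $n$-vertex $C_{2k+1}$-free graph $G$ with $\lambda(G)\ge\lambda(T_{n-r+1,2}\circ K_r)$ lies in $\mathcal G_{n,r}$ or equals $T_{n-r+1,2}\circ K_r$.
\end{theorem}

For $k\ge2$ the graph $S_{n,k}$ is $2$-connected and not bipartite, so it is not in $\mathcal G_{n,r}$ when $n>2k\ge r$. Hence the conclusion of Theorem \ref{old-spec} fails whenever $\lambda(S_{n,k})\ge\lambda(T_{n-r+1,2}\circ K_r)$. Our main result shows that, for every $k\ge 2$ and $n\ge4k-1$, this is the only obstruction.

\begin{theorem}\label{thm-spec}
Let $k\ge2$, $1\le r\le 2k$ and $n\ge 4k-1$. If $G$ is an $n$-vertex $C_{2k+1}$-free graph with
\[ \lambda(G)\ge\lambda(T_{n-r+1,2}\circ K_r)\qquad\text{and}\qquad \lambda(G)>\lambda(S_{n,k}), \]
then $G\in\mathcal G_{n,r}$ or $G=T_{n-r+1,2}\circ K_r$.
\end{theorem}

\begin{corollary}\label{cor-spec}
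Let $3\le r\le 2k$ and $n\ge 4k-1$. The conclusion of Theorem \ref{old-spec} holds if and only if $\lambda(T_{n-r+1,2}\circ K_r)>\lambda(S_{n,k})$. In that case $T_{n-r+1,2}\circ K_r$ is the unique $n$-vertex $C_{2k+1}$-free graph of largest spectral radius subject to $\chi\ge r$. The condition is satisfied if
\begin{equation}\label{eq-threshold}
n\ge 3k+r-1+\sqrt{5k^2+4k(r-1)},
\end{equation}
and so for all $r\le 2k$ if $n\ge(5+\sqrt{13})k$, where $5+\sqrt{13}<8.61$.
\end{corollary}

\begin{proof}
Only the last sentence needs a check. With $p=n-r+1$, inequality \eqref{eq-threshold} gives $p^2/4-kp/2\ge k(n-k)$. For $z=\lambda(T_{p,2})$ we then have $z^2-(k-1)z\ge (p^2-1)/4-(k-1)p/2>k(n-k)$.
\end{proof}

The case $r=1$ of Theorem \ref{thm-spec} gives the spectral Tur\'an number of an odd cycle.

\begin{corollary}
For $k\ge2$ and $n\ge4k-1$, the largest spectral radius of an $n$-vertex $C_{2k+1}$-free graph is $\max\{\lambda(T_{n,2}),\lambda(S_{n,k})\}$.
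\end{corollary}

By the computation above with $r=1$, the condition $\lambda(G)>\lambda(T_{n,2})$ forces $C_{2k+1}$ whenever $2\le k\le(3-\sqrt5)n/4$. For odd cycles this removes both the error term and the assumption that $n$ is large from the theorem of Ning and Zhai.

\paragraph{Our approach.}
In our range one cannot find an almost spanning bipartite subgraph just by deleting vertices of small degree, as is done in \cite{ZLP}. Instead, as in the eigenvector method of \cite{ZL,ZLS}, we look at the neighborhood of a vertex $u$ of largest Perron weight. The edges meeting $N(u)$ contain no odd cycle of length \emph{at least} $2k+1$. We extend Kopylov's structure theorem \cite{Kop} to graphs with this property, and use it to compare $G$ exactly with $S_{n,k}$. This yields a large bipartite subgraph in which $u$ dominates one side. We then study a shortest bad path, a notion taken from \cite{ZLP}. For Theorem \ref{thm-edge} we also count the edges around a shortest odd cycle longer than $2k+1$, in the spirit of Bondy \cite{Bon} and Brandt \cite{Bra}.

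\paragraph{Organization.}
Section \ref{sec-pre} lists the known results that we use, and Section \ref{sec-lem} contains the structural lemmas. Theorems \ref{thm-edge} and \ref{thm-spec} are proved in Sections \ref{sec-edge} and \ref{sec-spec}.

\paragraph{Notation.}
Throughout, $k\ge2$. A cycle is \emph{long} if its length is at least $2k+1$. The \emph{core} of a graph is its largest subgraph of minimum degree at least $k+1$, which may be empty. It is what remains after repeatedly deleting vertices of degree at most $k$. We write $\ex(m)$ for the largest size of a $C_{2k+1}$-free graph of order $m$, and $d_S(v)=|N(v)\cap S|$. For a vector $\bm x$ we put $x(S)=\sum_{v\in S}x_v$. We write $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\setminus\{v\}$, and we often identify a subgraph with its vertex set.

\section{Preliminaries}\label{sec-pre}

\begin{lemma}[See \cite{FG}]\label{FG}
We have $\ex(m)=\binom{2k}2+\binom{m-2k+1}2$ for $2k\le m\le 4k-1$, and $\ex(m)=\lfloor m^2/4\rfloor$ for $m\ge 4k-2$. For $m\ge4k$ the only extremal graph is $T_{m,2}$.
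\end{lemma}

In particular, $\ex(m)\le k(m-1)$ for $1\le m\le 4k-1$.

\begin{lemma}[See \cite{BFG}]\label{BFG}
A non-bipartite graph of order $m$ and minimum degree at least $(m+2)/3$ has cycles of all lengths from $4$ to its circumference.
\end{lemma}

\begin{lemma}[See {\cite[Theorem 1]{COY}}]\label{COY}
Let $v,w$ be distinct vertices of a $2$-connected graph in which all vertices but at most one have degree at least $k+1$. Then there are $k$ paths from $v$ to $w$ whose lengths are at least $2$ and form an arithmetic progression with difference $1$ or $2$.
\end{lemma}

\begin{lemma}[See \cite{VZ}]\label{VZ}
A $2$-connected non-bipartite graph with minimum degree at least $k+1$ and at least $2k+2$ vertices has a long odd cycle.
\end{lemma}

\begin{lemma}[See \cite{Pos}]\label{Posa}
In a graph of order $m\ge3$ and minimum degree at least $(m+q)/2$, every linear forest with $q\ge0$ edges lies on a Hamilton cycle.
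\end{lemma}

\begin{lemma}[See \cite{Kop} and {\cite[Theorem 5.1]{FKL}}]\label{Kop}
Let $H$ be a $2$-connected graph of order at least $2k+1$ that is edge-maximal without long cycles. If its core is non-empty, then the core is a clique of some order $p$ with $k+2\le p\le 2k-1$, and it is reached from $H$ by repeatedly deleting vertices of degree at most $2k+1-p$.
\end{lemma}

\begin{lemma}[See \cite{ZLS}]\label{ZLS}
If $H$ is $C_{2k+1}$-free, then $\lambda(H)^2-(k-1)\lambda(H)\le e(H)$.
\end{lemma}

In a $2$-connected non-bipartite graph, any two vertices are joined by paths of both parities, since they can be linked to an odd cycle by disjoint paths.

Let $M$ be a connected bipartite subgraph of $G$. Following \cite{ZLP}, we call a path of $G$ \emph{bad for $M$} if it meets $V(M)$ exactly in its two ends, and its length differs in parity from the distance of these ends in $M$. The next lemma is a variant of \cite[Lemma 3.5]{ZLP}.

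\begin{lemma}\label{bad}
If an edge of $M$ lies in a non-bipartite block of $G$, then there is a bad path for $M$.
\end{lemma}

\begin{proof}
The edge lies on an odd cycle. Cut this cycle at its vertices in $M$, of which there are at least two. Since the cycle is odd, one of the pieces is bad.
\end{proof}

\section{Some crucial lemmas}\label{sec-lem}

\subsection{Graphs without long odd cycles}

\begin{lemma}\label{oddKop}
Let $H$ be a $2$-connected non-bipartite graph with a non-empty core and no long odd cycle. Then for some $1\le j\le k-1$ there is a set of $k+j+1$ vertices that contains the core and is reached from $H$ by repeatedly deleting vertices of degree at most $k-j$.
\end{lemma}

\begin{proof}
Let $H_0$ be the core and let $h=|H_0|\ge k+2$.

\medskip\noindent{\bf Step 1.} We show that $h\le 2k$.

Let $H_1$ be an end-block of a component of $H_0$. By Lemma \ref{COY}, any two vertices of $H_1$ are joined in $H_1$ either by a path of length at least $2k$, or by two paths of consecutive lengths, both at least $k$. If $H_1$ is bipartite, then the first alternative always holds, and a bad path for $H_1$ yields a long odd cycle. So every end-block is non-bipartite.

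Suppose that there is a second end-block $H_2$. Join $H_1$ to $H_2$ by two disjoint paths of $H$, one of them trivial if the blocks meet, and consider paths in $H_1$ and in $H_2$ between their ends. If one block offers a path of length at least $2k$, we take a path of suitable parity in the other. Otherwise both blocks offer two consecutive lengths that are at least $k$. In both cases we get a long odd cycle. Thus $H_0$ is $2$-connected and non-bipartite. Now Lemma \ref{VZ} excludes $h\ge2k+2$, and Lemma \ref{Posa} with $q=0$ excludes $h=2k+1$.

\medskip\noindent{\bf Step 2.} We show that $H$ has no long cycle.

Put $a=2k+1-h$, so that $1\le a\le k-1$. An \emph{ear} is a path of length at least $2$ that meets $H_0$ exactly in its two ends. Call a family of internally disjoint ears \emph{good} if their pairs of ends are distinct and form a linear forest, and they have at least $a$ inner vertices in total.

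Suppose that $C$ is a long cycle, and let $p=|C\cap H_0|$. We first find a good family. If $p\le1$, then two disjoint paths from $H_0$ to $C$, together with the longer arc between their ends, form an ear with at least $k$ inner vertices. If $p\ge2$, cut $C$ at its vertices in $H_0$ and discard a shortest piece. If this piece is an edge, then the other pieces have $|C|-p\ge a$ inner vertices. If not, they have at least
\[ \max\{p-1,\ (2k+1-p)(p-1)/p\}\ge k-1 \]
inner vertices; here the second term is concave in $p$ and exceeds $k-1$ at $p=2$ and $p=k$. So the ears among the remaining pieces form a good family.

Take a minimal good family, with $q$ ears and $b$ inner vertices. By minimality $q\le a$, so $k+1\ge(h+q)/2$. Add the pairs of ends to $H_0$ as edges, apply Lemma \ref{Posa}, and replace these edges by the ears. We obtain a cycle of length $h+b\ge2k+1$. It must be even, so $b\ge a+1$. By minimality each ear now has at least two inner vertices, and $2(q-1)\le a-1$. Hence $2q<h$, and some vertex $v$ of $H_0$ is not an end of an ear. The graph $H_0-v$ has minimum degree at least $k\ge(h-1+q)/2$. The same construction in $H_0-v$ gives a long odd cycle of length $h+b-1$, a contradiction.

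\medskip\noindent{\bf Step 3.} If $|H|\le2k$, take the set $V(H)$. Otherwise, add edges to $H$ until it is edge-maximal without long cycles. The new core contains $H_0$, and Lemma \ref{Kop} gives the result with $j=p-k-1$.
\end{proof}

\subsection{The edges meeting a neighborhood}\label{sec-local}

Let $G$ be $C_{2k+1}$-free and fix a vertex $u$. Put $A=N(u)$ and $B=V(G)\setminus(A+u)$. Let $F$ be the spanning subgraph of $G$ formed by the edges that meet $A$. Then $B+u$ is independent in $F$.

\begin{lemma}\label{nolong}
The graph $F$ has no long odd cycle.
\end{lemma}

\begin{proof}
There is no path $v_0v_1\cdots v_{2k}$ in $F-u$ with $v_0,v_1\in A$. Indeed, one of $v_{2k-1},v_{2k}$ would be in $A$, and $u$ would complete a $C_{2k+1}$.

Let $C$ be a shortest long odd cycle of $F$, so $|C|\ge2k+3$. Being odd, $C$ has an edge inside $A$, and therefore $u\in C$. Write $C=uv_0v_1v_2\cdots u$. Since $v_0\in A$, we have $v_1\in B$ and so $v_2\in A$. The edge $uv_2$ now gives a shorter long odd cycle.
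\end{proof}

We sort the components $Q$ of $F-u$ into three types.
\begin{itemize}
\item \emph{Type I}: $F[Q+u]$ has a non-empty core, and $Q$ has no edge inside $A$.
\item \emph{Type II}: $F[Q+u]$ has an empty core.
\item \emph{Type III}: $F[Q+u]$ has a non-empty core, and $Q$ has an edge inside $A$.
\end{itemize}
Suppose that $\emptyset\ne S\subseteq Q$ and that every vertex of $S$ has degree at least $k+1$ in $F[S+u]$. Then $|A\cap S|\ge k+1$, so $u$ has such a degree as well. Hence a component of type II can be emptied by deleting vertices of degree at most $k$, while $u$ is kept. Also, for types I and III, the core of $F[Q+u]$ contains $u$ and at least $k+1$ vertices of $A$.

For types I and III, let $F_Q$ be obtained from $F[Q+u]$ by deleting the vertices of $B$ that have degree one. Then $F_Q$ is $2$-connected, since $F_Q-u$ is connected and every remaining vertex of $B$ has two neighbors in $A$. For type III, Lemmas \ref{oddKop} and \ref{nolong} apply to $F_Q$. They give $1\le i\le j\le k-1$ and $K\subseteq Q$ with
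\begin{equation}\label{eq-K}
|K|=k+j,\qquad |A\cap K|=k+i,
\end{equation}
such that $K+u$ is reached from $F[Q+u]$ by deleting vertices of degree at most $k-j$.

For $S\subseteq V(G)-u$ and $\bm x\in[0,1]^{V(G)}$, define
\[ \Phi(S)=|A\cap S|+\sum_{v\in S}d_{A\cap S}(v)x_v-(k-1)x(A\cap S),\qquad D(S)=k|S|-\Phi(S). \]
Let $\lambda=\lambda(G)$ and $\nu=\lambda-k+1$. If $\bm x$ is an eigenvector for $\lambda$ with $x_u=1$, then summing the eigenvalue equations over $A\cap Q$ gives
\begin{equation}\label{eq-Phi}
\nu\, x(A\cap Q)=\Phi(Q).
\end{equation}

\begin{lemma}\label{deficit}
Let $\bm x\in[0,1]^{V(G)}$ be an eigenvector for $\lambda$ with $x_u=1$, and suppose that $\nu\ge5k/4$. Let $Q$ be a component of $F-u$ with $q$ vertices.
\begin{itemize}
\item[\rm(a)] If $Q$ has type II, then $D(Q)\ge(k-1)\min\{k,q/2\}$.
\item[\rm(b)] If $Q$ has type III and $q\ge3k-1$, then $D(Q)\ge k(k-1)$.
\item[\rm(c)] If $Q$ has type III, then $D(Q)\ge k(k-1)/2$.
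\end{itemize}
\end{lemma}

\begin{proof}
We prove (a) and (b) for all $\bm x\in[0,1]^{V(G)}$. The function $D$ is affine in $\bm x$ and non-increasing in the coordinates of $B$. So we may assume that, outside $u$, the vector $\bm x$ is the indicator of $Z\cup B$ for some $Z\subseteq A$.

If $v\in S$ has degree $d\le k$ in $F[S+u]$, then
\begin{equation}\label{eq-del}
D(S)\ge D(S-v)+k-d.
\end{equation}
This is clear for $v\in B$, and for $v\in A$ it follows from $d_{A\cap S}(v)\le k-1$. Next put $a=|A\cap S|$, $b=|B\cap S|+1$, $z=|Z\cap S|$ and $\mu=\mu(S)=a+b+z$. Then $\Phi(S)\le a(b+z)-kz\le\lfloor\mu^2/4\rfloor-kz$, and so
\begin{equation}\label{eq-mu}
D(S)\ge k(\mu-1)-\left\lfloor\frac{\mu^2}4\right\rfloor=k(k-1)-\left\lfloor\frac{(\mu-2k)^2}{4}\right\rfloor.
\end{equation}
Each deletion lowers $\mu$ by $1$ or $2$. If the deletion process for $Q$ passes through a set with $|\mu-2k|\le1$, then \eqref{eq-del} and \eqref{eq-mu} give $D(Q)\ge k(k-1)$. So assume that it does not.

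In (a) the process ends at $\mu(\emptyset)=1$. Hence $p=\mu(Q)-1$ satisfies $q\le p\le2k-3$, and \eqref{eq-mu} gives $D(Q)\ge kp-p(p+3)/4\ge kq/2$.

In (b) we have $\mu(Q)\ge3k$, and hence $2k+2\le\mu(K)\le2k+2j+1$. Since $q-k-j\ge j+1$, we get
\[ D(Q)\ge j(q-k-j)+k(k-1)-j(j+1)\ge k(k-1). \]

For (c) we use the eigenvector. Inequality \eqref{eq-del} holds for it as well, so $\Phi(Q)\le\Phi(K)+(k-j)(q-k-j)$. By \eqref{eq-K}, we have $\Phi(K)\le(k+i)(j+1-i)+i\,x(A\cap Q)$. Together with \eqref{eq-Phi}, these give
\[ \Phi(Q)\le\frac{\nu}{\nu-i}\Big((k+i)(j+1-i)+(k-j)(q-k-j)\Big). \]
Since $\nu(k-j)\le k(\nu-i)$, it follows that
\[ D(Q)\ge k(k+j)-\frac{\nu}{\nu-i}(k+i)(j+1-i). \]
The right side decreases in $j$ and increases in $\nu$. Putting $j=k-1$ and $\nu=5k/4$, we obtain
\[ D(Q)\ge 2k^2-k-\frac{5k(k^2-i^2)}{5k-4i}\ge\frac34k^2-k\ge\frac{k(k-1)}2, \]
where the middle inequality is equivalent to $(k-2i)^2\ge0$.
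\end{proof}

Let $M$ be the union of $u$ and the graphs $F_Q$ over all components $Q$ of type I. It is bipartite, with sides $A_M\subseteq A$ and $B_M+u$, where $B_M\subseteq B$. For $v\in M$, let $g(v)\in\{0,1,2\}$ be its distance from $u$.

\begin{lemma}\label{paths}
Let $v,w\in M$ be distinct. If $g(v)+g(w)\le\ell\le2k$ and $\ell\equiv g(v)+g(w)\pmod 2$, then $M$ has a path of length $\ell$ from $v$ to $w$. Consequently, a bad path for $M$ with ends $v,w$ has at least $2k+2-g(v)-g(w)$ inner vertices.
\end{lemma}

\begin{proof}
Let $M_0$ be the core of $M$. There are disjoint paths $P_v$ and $P_w$ from $v$ and $w$ to $M_0$, each meeting $M_0$ only in its last vertex. This follows from $2$-connectedness if $v,w$ lie in the same $F_Q$, and from the connectedness of the graphs $F_Q-u$ otherwise. We may assume that $u\notin P_v$. There is a path $P'$ of length $g(w)$ from $w$ to $u$ that avoids $P_v$. Indeed, if $w\in B_M$, we go through the second vertex of $P_w$ or, when $w\in M_0$, through a neighbor in $M_0$ that is not on $P_v$.

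Extend $P_v$ inside $M_0-V(P')$ for as long as possible. Every vertex of $A$ on the extended path is adjacent to $u$, and so gives a path from $v$ to $w$ through $P'$. The lengths of these paths start at $g(v)+g(w)$ and increase in steps of $2$. The last vertex of the extended path has at least $k+1$ neighbors on that path and $P'$ together. Hence the longest of our paths has $k+1$ vertices on one side of $M$, and its length is at least $2k$.

Finally, suppose that a bad path has $m$ inner vertices. Then $m+1+g(v)+g(w)$ is odd, and if it were at most $2k+1$, the first part would give a $C_{2k+1}$.
\end{proof}

\section{Proof of Theorem \ref{thm-edge}}\label{sec-edge}

\begin{lemma}\label{longodd}
Let $k\ge10^{10}$ and $n\ge4k-1$. If an $n$-vertex $C_{2k+1}$-free graph $G$ has a long odd cycle, then $e(G)<\binom{2k}2+\ex(n-2k+1)$.
\end{lemma}

\begin{proof}
Let $C=c_0c_1\cdots c_{\ell-1}$ be a shortest long odd cycle, with indices modulo $\ell$. Then $\ell\ge2k+3$, and $G$ has no cycle of odd length in $[2k+1,\ell-2]$.

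Every chord of $C$ has the form $c_ic_{i+j}$ with $j$ even and $2\le j\le2k-2$. For $j\le 2k-4$, the chords $c_ic_{i+j}$ and $c_{i+1}c_{i+j+3}$ together would give a $C_{\ell-2}$. So there are at most $\ell$ chords of lengths $j$ and $j+2$ in total, and
\[ e(G[C])\le(k+2)\ell/2. \]
Next let $w\notin C$ be adjacent to $c_0$, say. Every other neighbor of $w$ on $C$ is $c_{\pm2}$, or is $c_j$ with $j$ odd and $|j|\le2k-3$. No two of these indices differ by $4$, as that would give a $C_{\ell-2}$. Thus $d_C(w)\le k+3$.

Let $\varphi(m)=\max\{1.1km,m^2/4\}$. This function is convex, and $\varphi(m)\ge\ex(m)$. Choose $W\subseteq V(G)\setminus C$ to maximize $e(G[C\cup W])-\varphi(|W|)$, and put $m=|W|$. Then
\begin{equation}\label{eq-count}
e(G)\le (k+2)\ell/2+e(C,W)+\varphi(n-\ell),
\end{equation}
and $d_W(w)\ge\varphi(m)-\varphi(m-1)-k-3$ for all $w\in W$. Put $N=n-2k+1$.

\medskip\noindent{\bf Case 1.} $m\le20k$.

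Here $d_W(w)\ge0.1k-3$. We claim that for even $d$ with $4\le d\le1000$, the vertices $c_i$ and $c_{i+d}$ have fewer than $L=125000$ common neighbors in $W$. Otherwise, let $Y$ consist of $L$ of them. Then $e(Y,W\setminus Y)\ge L(0.1k-3-L)>500m$, so these edges contain a bipartite graph of minimum degree greater than $500$. It has a path of length $d-4$ with its ends in $Y$. Using this path in place of the inner vertices of $c_i\cdots c_{i+d}$ gives a $C_{\ell-2}$, a contradiction.

A vertex with $p$ neighbors among $c_i,c_{i+2},\dots,c_{i+998}$ is a common neighbor of at least $p-2$ such pairs. So these $500$ vertices send at most $2m+\binom{500}2L\le45k$ edges to $W$. Averaging over $i$ gives $e(C,W)\le0.09k\ell$. By \eqref{eq-count},
\[ e(G)\le(0.59k+1)\ell+\varphi(N)-1.1k(\ell-2k+1)\le\varphi(N)+1.18k^2+2k. \]

\medskip\noindent{\bf Case 2.} $m>20k$.

Now $G[W]$ has minimum degree greater than $2m/5$, so it is bipartite by Lemma \ref{BFG}. Two vertices on the same side have more than $m/5>4k$ common neighbors. Hence any two vertices of $W$ are joined in $G[W]$ by paths of all lengths in $[2,2k]$ of the correct parity, found greedily. In particular, no vertex of $C$ has neighbors on both sides.

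Let $c,c'\in C$ have a common neighbor in $W$, and at least two neighbors in $W$ each. They are joined through $W$ by paths of lengths $2,4,\dots,2k$. So the odd arc between them has length at least $2k+1$, and by the minimality of $C$ the even arc has length $2$. Thus a vertex of $W$ is adjacent to at most two vertices $c\in C$ with $d_W(c)\ge2$, and $e(C,W)\le2m+\ell$. Moreover,
\[ \varphi(N)-\varphi(n-\ell)\ge(\ell-2k+1)m/2\ge2m+10k(\ell-2k-3). \]
By \eqref{eq-count}, we get $e(G)\le\varphi(N)+(k+4)(2k+3)/2\le\varphi(N)+1.18k^2$.

\medskip
It remains to compare $\varphi(N)$ with $\ex(N)$. If $N=2k+d$ with $0\le d\le2k-2$, then Lemma \ref{FG} gives
\[ \varphi(N)-\ex(N)\le0.2k^2+k+1.1kd-d^2/2\le0.81k^2. \]
For larger $N$ the difference is at most $0.4k^2+2k$. So $e(G)\le\ex(N)+1.99k^2+2k<\ex(N)+\binom{2k}2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-edge}}]
By Lemma \ref{FG}, $\ex(m)-\ex(m-1)\ge\min\{m-2k,2k\}$ for $m>2k$. Since $n-r+1\ge4k$, for $r<p\le2k$ we have
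\[ \ex(n-r+1)-\ex(n-p+1)\ge\sum_{i=0}^{p-r-1}(2k-i)>\sum_{i=0}^{p-r-1}(p-1-i)=\binom p2-\binom r2. \]
Therefore
\begin{equation}\label{eq-p}
e(G)\ge\binom p2+\ex(n-p+1)\quad\text{for } r\le p\le2k,\quad\text{with strict inequality if }p>r.
\end{equation}
By Lemma \ref{longodd}, $G$ has no long odd cycle. The case $p=2k$ and Lemma \ref{FG} also give the following statement.
\begin{itemize}
\item[$(*)$] Let $G^*$ be an $n$-vertex $C_{2k+1}$-free graph with $e(G^*)\ge e(G)$. If a set $S$ of $2k-1$ vertices meets at most $\binom{2k}2$ edges of $G^*$, then $e(G^*)=e(G)$ and $G^*-S=T_{n-2k+1,2}$. In particular, $G^*-S$ is $2$-connected and has order at least $4k$.
\end{itemize}
Below, $G^*$ is always formed by gluing the blocks of $G$, after some replacements, at one common vertex outside $S$, and adding isolated vertices if necessary. Bridges count as blocks. When a block $K_{2k}$ is introduced, $S$ consists of its other $2k-1$ vertices.

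A block of order $m$ with $2k<m<4k$ could be replaced by $K_{2k}$ and $K_{m-2k+1}$, contrary to $(*)$. Suppose that a non-bipartite block $H$ has at least $4k$ vertices. By Lemma \ref{oddKop}, its core has at most $2k$ vertices. So we can successively delete $2k-1$ vertices of degree at most $k$ from $H$, and we let $S$ be the set of them. Then $(*)$ forces $H-S=T_{n-2k+1,2}$, which contradicts the size of the core. Two bipartite blocks of orders $m_1,m_2\ge4k$ could be replaced by $T_{m_1+m_2-2k,2}$ and $K_{2k}$. This increases the size, again contrary to $(*)$.

Hence at most one block has more than $2k$ vertices, and such a block is bipartite. Let $H$ be this block, or a single vertex if there is none, and let $t=n-|H|$. If $t\le r-2$, then $G\in\mathcal G_{n,r}$, so assume $t\ge r-1$. The other blocks have orders $m_i\le2k$ with $\sum(m_i-1)\le t$. If $t\ge2k$, then by convexity we lose no edges by replacing them with $\lfloor t/(2k-1)\rfloor$ copies of $K_{2k}$ and one smaller clique, using all $t$ vertices. This contradicts $(*)$. So $t\le2k-1$, and
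\[ e(G)\le\left\lfloor\frac{(n-t)^2}4\right\rfloor+\binom{t+1}2. \]
By \eqref{eq-p}, we have $t=r-1$ and equality holds. Thus $G$ is $T_{n-r+1,2}$ with a suspended $K_r$.
\end{proof}

\section{Proof of Theorem \ref{thm-spec}}\label{sec-spec}

Let $G$ satisfy the assumptions, and suppose that $G\notin\mathcal G_{n,r}$ and $G\ne T_{n-r+1,2}\circ K_r$. Let $\bm x$ be a non-negative eigenvector for $\lambda=\lambda(G)$ with largest entry $x_u=1$. We use the notation of Section \ref{sec-local} for this vertex $u$. Put $N=n-2k+1$. The assumptions give
\begin{equation}\label{eq-hyp}
\lambda\nu>k(n-k),\qquad \lambda^2>\lfloor N^2/4\rfloor.
\end{equation}
Since $k(n-k)\ge3k^2-k>\frac{5k}4(\frac{9k}4-1)$, we have $\nu>5k/4$, so Lemma \ref{deficit} applies. Put $c=\lambda/\nu$.

Let $R=V(G)\setminus M$, $t=|R|$, $h=n-t$ and $A'=A\cap R$. Let $Y$ be the set of vertices of $R$ that lie in components of type I. Each of them is in $B$ and has exactly one neighbor in $A$. Since $\lambda=x(A_M)+x(A')$, summing the eigenvalue equations over $A_M$ gives
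\begin{equation}\label{eq-main}
\lambda^2\le e(M)+\omega,\qquad\text{where }\omega=x(Y)+\lambda x(A').
\end{equation}
Let $D$ be the sum of $(k-1)|Y|$ and the numbers $D(Q)$ for the components of types II and III. By \eqref{eq-Phi},
\begin{equation}\label{eq-omega}
\omega\le c(kt-D).
\end{equation}
Lemma \ref{deficit} gives $D\ge k(k-1)/2$ if $t\ge k$, and $D\ge k(k-1)$ if $t\ge4k-2$. For the latter, the only case to check is that of a single component of type III, with at most $3k-2$ vertices. Then at least $k$ other vertices of $R$ contribute a further $k(k-1)/2$.

If there were no component of type I, then $t=n-1$ and $\lambda^2\le ck(n-k)$, contrary to \eqref{eq-hyp}. So there is one, and $h\ge2k+2$.

\begin{claim}\label{clm-size}
We have $t\le4k-3$. If $t\ge2k-1$, then $\lambda>3k-1$, and
\begin{equation}\label{eq-slack}
\lambda^2-\frac{(N-s)^2}4>s(3k-1)-\frac{s^2}4\qquad\text{for }1\le s\le N.
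\end{equation}
\end{claim}

\begin{proof}
Suppose that $t\ge2k-1$ and $\lambda\le3k-1$. Then $c\ge(3k-1)/(2k)$. Also \eqref{eq-hyp} gives $n\le7k-3$, so $h\le5k-2$. From $\lambda^2>ck(n-k)$, \eqref{eq-main} and \eqref{eq-omega}, we get
\[ h^2>4c\big(k(h-k)+D\big)\ge(3k-1)(2h-k-1). \]
But the inequality $h^2>(3k-1)(2h-k-1)$ fails at $h=2k$ and at $h=5k-2$, and hence in between. So $\lambda>3k-1$.

Let $N'=\max\{N,6k-2\}$. Then $\lambda^2>\lfloor N'^2/4\rfloor$ and $(N-s)^2/4\le N'^2/4-sN'/2+s^2/4$. Either $N'=6k-2$ is even, or $sN'/2\ge s(3k-1)+1/2$. In both cases \eqref{eq-slack} follows.

Now suppose that $t\ge4k-2$. Then $\lambda^2\le f(t)$ for the convex function $f(z)=(n-z)^2/4+ck(z-k+1)$, and $t\le n-2k$. By \eqref{eq-hyp},
\[ f(n-2k)=k^2+ck(n-k)-ck(2k-1)<\lambda^2. \]
Put $s=2k-1$. Since $c<(3k-1)/(2k)$, inequality \eqref{eq-slack} gives
\[ f(4k-2)<\frac{(N-s)^2}4+\frac{(3k-1)^2}2\le\frac{(N-s)^2}4+s(3k-1)-\frac{s^2}4<\lambda^2. \]
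This contradicts the convexity of $f$.
\end{proof}

\begin{claim}\label{clm-dom}
Let $H\supseteq M$ be an induced bipartite subgraph of $G$, and suppose that each vertex outside $H$ has at most one neighbor in $H$. Then $n-|H|\le r-2$.
\end{claim}

\begin{proof}
Let $U=V(G)\setminus H$, and suppose that $\tau=|U|\ge r-1$. Let the sides of $H$ have sizes $a$ and $b$, with $u$ in the side of size $b$. Form $G'$ by completing $H$ to $K_{a,b}$, keeping $G[U]$, and making $u$ the unique neighbor in $H$ of every vertex of $U$. Since $x_u$ is largest, the Rayleigh quotient of $\bm x$ shows that $\lambda'=\lambda(G')\ge\lambda$.

Let $\bm y$ be the Perron vector of $G'$ with $y_u=1$, and put $w=y(U)$ and $\rho=\lambda(G[U])$, where $\rho=0$ if $U=\emptyset$. The eigenvalue equations on $U$ give $w\le\tau/(\lambda'-\rho)$. The side of size $a$ has total weight $\lambda'-w$, and the equations on $H$ give
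\[ \lambda'^2=a(b+\eta),\qquad\text{where }\eta=\frac{w}{\lambda'-w}. \]

Suppose first that $\tau\ge2k+1$. By Claim \ref{clm-size}, $\tau\le4k-3$ and $\lambda'>3k-1$. Lemmas \ref{FG} and \ref{ZLS} give $\rho(\rho-k+1)\le4k(k-1)$. Hence $\rho\le3k-3$ if $k\ge3$, and $\rho<7/2$ if $k=2$. In both cases $w<2(3k-1)/3$, so $\eta<2$. Then $\lambda^2<a(b+2)\le\lfloor N^2/4\rfloor$, a contradiction.

So $\tau\le2k$. We have $\lambda>\tau+1$, by Claim \ref{clm-size} if $\tau\ge2k-1$, and because $\nu>k$ otherwise. Since $w\le\tau/(\lambda'-\tau+1)$, we get
\[ \eta\le\eta_\tau(\lambda')<1,\qquad\text{where }\eta_\tau(z)=\frac{\tau}{(z-\tau)(z+1)}, \]
and $\eta=\eta_\tau(\lambda')$ exactly when $U$ is a clique. If $\tau\ge r$, then $\lambda^2<a(b+1)\le\lfloor(n-r+1)^2/4\rfloor$, a contradiction. Thus $\tau=r-1$.

Let $a^*\ge b^*$ be the part sizes of $T_{n-r+1,2}$, and let $\lambda^*=\lambda(T_{n-r+1,2}\circ K_r)$. Then $\tau<\lambda^*\le\lambda\le\lambda'$, and so
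\[ \lambda'^2\le a\big(b+\eta_\tau(\lambda')\big)\le a^*\big(b^*+\eta_\tau(\lambda')\big)\le a^*\big(b^*+\eta_\tau(\lambda^*)\big)=\lambda^{*2}. \]
Equality holds throughout. Hence $G'=T_{n-r+1,2}\circ K_r$, and $\bm x$ is the positive Perron vector of $G'$. As $N_G(u)\subseteq N_{G'}(u)$ and both sets have weight $\lambda$, they are equal. So $G\subseteq G'$, and therefore $G=G'$, contrary to our assumption.
\end{proof}

Suppose that there is no bad path for $M$. By Lemma \ref{bad}, the blocks of $G$ that contain the graphs $F_Q$ of type I are bipartite. They all contain $u$, so their union $H$ is an induced bipartite subgraph, and each component of $G-H$ has at most one neighbor in $H$. Claim \ref{clm-dom} then gives $G\in\mathcal G_{n,r}$, a contradiction.

Let $P=p_0p_1\cdots p_{m+1}$ be a shortest bad path for $M$, chosen with $p_0=u$ if possible, and let $J=R\setminus P$. By Lemma \ref{paths},
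\begin{equation}\label{eq-m}
m\ge2k+2-g(p_0)-g(p_{m+1})\ge2k-2.
\end{equation}
In particular, $M$ is an induced subgraph of $G$.

\begin{claim}\label{clm-P}
The following statements hold.
\begin{itemize}
\item[\rm(a)] A vertex of $R$ that lies in $A'$ or has a neighbor in $A'$ has no neighbor in $M-u$. A vertex of $R$ with at least two neighbors in $M$ has all of them in $B_M$.
\item[\rm(b)] If $p_ip_j$ is a chord of $P$ other than $p_0p_{m+1}$, then $j-i$ is even. If a vertex of $J$ is adjacent to $p_i$ and $p_j$, where $j-i>0$ is even, then $j-i=2$.
\item[\rm(c)] For $2\le i\le m-1$, the vertex $p_i$ has at most one neighbor in $M$, and such a neighbor is an end of $P$.
\end{itemize}
\end{claim}

\begin{proof}
(a) All neighbors of a vertex $v\in A'$, apart from $u$, lie in its component of $F-u$. Such a neighbor $w$ is not in $M$ and has no neighbor in $A_M$. If $w$ were adjacent to $z\in B_M$, then $uvwz$ would be a bad path violating Lemma \ref{paths}. For the second statement, note that $Y$ contains all vertices of $R$ with a neighbor in $A_M$. A vertex of $Y$ has no neighbor in $B_M$, since no bad path has length $2$.

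(b) Otherwise we could shorten $P$ without changing its ends or its parity.

(c) If $p_i$ is adjacent to a vertex $z\in M$ that is not an end of $P$, then one of $p_0\cdots p_iz$ and $zp_i\cdots p_{m+1}$ is a shorter bad path. If $p_i$ is adjacent to both ends, then $m+1$ is even by (b), and $p_0p_ip_{m+1}$ is bad.
\end{proof}

In Cases 1--3 we assume that no shortest bad path has $u$ as an end. Then $A'\subseteq J$ by Claim \ref{clm-P}(a) and (c). Moreover, no $v\in A'$ is adjacent to a vertex $p_i$. By (a) we would have $2\le i\le m-1$, and then one of $uvp_i\cdots p_0$ and $uvp_i\cdots p_{m+1}$ would be a bad path no longer than $P$. So $\lambda x_v\le d(v)\le|J|$ for $v\in A'$, and
\begin{equation}\label{eq-J}
\omega\le|J|^2+x(Y\cap P).
\end{equation}

\medskip\noindent{\bf Case 1.} $m=2k-2$.

By \eqref{eq-m}, both ends of $P$ are in $B_M$, so $Y\cap P=\emptyset$ by Claim \ref{clm-P}. The ends have no common neighbor in $A_M$, since that would close a $C_{2k+1}$. Put $s=|J|\le2k-1$. Then $e(M)\le|A_M||B_M|\le\lfloor(N-s)^2/4\rfloor$ and $\omega\le s^2$. If $s=0$, then \eqref{eq-main} contradicts \eqref{eq-hyp}. If $s\ge1$, then \eqref{eq-main} and \eqref{eq-slack} give $5s/4>3k-1$, which is false.

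\medskip\noindent{\bf Case 2.} $m=t=2k-1$.

Here $J=A'=\emptyset$, and we may assume that $p_0\in A_M$ and $p_{m+1}\in B_M$. Each of $p_1,\dots,p_{m-1}$ has at most one neighbor in $M$. By Claim \ref{clm-dom} with $H=M$, the vertex $p_m$ has at least two neighbors in $M$, and they lie in $B_M$. None of them is adjacent to $p_0$, since that would close a $C_{2k+1}$. Thus $e(M)\le\lfloor N^2/4\rfloor-2$.

By Claim \ref{clm-P}, $Y\subseteq\{p_1\}\cup\{p_2,p_4,\dots,p_{2k-2}\}$, so $|Y|\le k$. The largest weight $\theta$ on $p_1,\dots,p_{m-1}$ satisfies $\lambda\theta\le2+(2k-3)\theta$. Since $\lambda>3k-1$, we get $\theta<2/(k+2)$ and $\omega=x(Y)<2$. Now \eqref{eq-main} contradicts \eqref{eq-hyp}.

\medskip\noindent{\bf Case 3.} $m\ge2k-1$ and $t\ge2k$.

Put $s=t-2k+1$. Then $h=N-s$, $1\le s\le2k-2$ and $|J|\le s$. By \eqref{eq-J},
\[ \omega\le|J|^2+m=|J|^2-|J|+s+2k-1\le s^2+2k-1. \]
So \eqref{eq-main} and \eqref{eq-slack} give $\frac54s^2-(3k-1)s+2k-1>0$. This fails at $s=1$ and at $s=2k-1$, and hence in between.

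\medskip\noindent{\bf Case 4.} $p_0=u$.

By \eqref{eq-m}, $m\ge2k$. We have $p_1\in A'$, and $p_m\notin A'$ by Claim \ref{clm-P}(a). Let $J_0$ be the set of vertices of $J$ with a neighbor in $M-u$.

We first show that $J_0\ne\emptyset$. Otherwise, every vertex of $R-p_m$ has at most one neighbor in $M$, and this neighbor is $u$ or $p_{m+1}$. By Claim \ref{clm-dom} with $H=M$, the vertex $p_m$ has at least two neighbors in $M$, all in $B_M$. By Claim \ref{clm-dom} with $H=G[M+p_m]$, some $w\in R-p_m$ is adjacent both to $p_m$ and to a vertex $z\in\{u,p_{m+1}\}$. Choose a neighbor $z'\ne z$ of $p_m$ in $B_M$. Then $zwp_mz'$ is a bad path shorter than $P$, a contradiction.

Now we use the bound $\omega\le|Y|+\sum_{v\in A'}d(v)$. The part of the right side that lies within $V(P)$ is
\[ \Sigma=|Y\cap P|+\sum_{v\in A'\cap P}d_P(v). \]
We claim that $\Sigma\le(3m+5)/2$. If $A'\cap P=\{p_1\}$, then $\Sigma\le m$, because $p_1$ has no neighbor in $Y$ or in $M-u$. Otherwise, let $l\ge2$ be least with $p_l\in A'$. Then $l$ is even and $l\le m-1$. Consider a chord $p_ip_j$ with $1\le i<j$ and $j>l$. The path that starts with $up_l$, follows $P$ from $p_l$ to $p_i$, and continues with $p_j\cdots p_{m+1}$ is bad. It is shorter than $P$ unless $(i,j)=(1,l+1)$. So no other such chord exists. It follows that $Y\cap P\subseteq\{p_m\}$, that $d_P(p_1),d_P(p_l)\le2+l/2$, and that $d_P(p_i)=3$ for each of the at most $(m-1-l)/2$ vertices $p_i\in A'$ with $i>l$. Hence
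\[ \Sigma\le l+5+\tfrac32(m-1-l)\le(3m+5)/2, \]
as claimed. Since $\Sigma$ is an integer, $\Sigma\le3k+2+2(m-2k)$.

By Claim \ref{clm-P}(a), each vertex of $J_0$ contributes at most $1$ to our bound on $\omega$. Let $J_1=J\setminus J_0$. The edges inside $J_1$ contribute at most $|J_1|(|J_1|-1)$. By Claim \ref{clm-P}(b), a vertex $w\in J_1$ has at most four neighbors on $P$. An edge from $w$ to $P$ is counted twice only if both its ends are in $A'$. In that case $w$ is adjacent to $p_0$, so the other end is $p_1$ or $p_2$. Thus the edges from $w$ to $P$ contribute at most $6$.

Put $s=t-2k+1=|J|+(m-2k)+1$. Then $h=N-s$ and $2\le s\le2k-2$. As $|J_0|\ge1$, we obtain
\[ \omega\le3k+2+2(m-2k)+|J_0|+|J_1|(|J_1|+5)\le3k+3+(s-2)(s+3). \]
So \eqref{eq-main} and \eqref{eq-slack} give $\frac54s^2-(3k-2)s+3k-3>0$. The left side is convex, and it equals $3(2-k)\le0$ at $s=2$ and $(k-1)(2-k)\le0$ at $s=2k-2$. This contradiction completes the proof of Theorem \ref{thm-spec}. \qed

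\section{Concluding remarks}

Theorem \ref{thm-spec} is exact for every $k\ge2$, whereas Theorem \ref{thm-edge} is proved only for $k\ge10^{10}$. For smaller $k$ we do not improve Theorem \ref{old-edge}. The assumption on $k$ is used only in Lemma \ref{longodd}, so a positive answer to the following question would give the threshold $4k+r-1$ in all cases.

\begin{problem}
Does Lemma \ref{longodd} hold for every $k\ge2$ and $n\ge4k+2$?
\end{problem}

Since $\chi(S_{n,k})=k+1$, the condition in Corollary \ref{cor-spec} is also necessary for the chromatic statement when $r\le k+1$. For $k+2\le r\le2k$ the split graph is no longer a competitor, and the chromatic statement may hold for smaller $n$ than the structural one.

\end{document}
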